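\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[cmtip,all]{xy}
\usepackage[a4paper]{geometry}

\title{Singular decompositions of arbitrary cap products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersection homology; cap product; Poincar\'e duality; t-structure}
\subjclass[2020]{55N33, 55N45, 57P10, 57N80}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\def\ov{\overline}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\DD{\mathbb D}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\bC{\mathbf C}
\def\bG{\mathbf G}
\def\bN{\widetilde{\mathbf N}}
\def\tN{\widetilde N}
\def\GM{\mathrm{GM}}
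\def\TW{\mathrm{TW}}
\def\rc{\mathring{\mathtt c}}
\def\RG{\mathrm R\Gamma}
\def\RHom{\mathrm R\mathcal Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
The cap product with the fundamental class of a compact oriented pseudomanifold passes through intersection homology. Chataur, Saralegi-Aranguren and Tanr\'e described this decomposition by means of blown-up cochains. We show that the cap product with \emph{any} homology class of \emph{any} compact Euclidean neighborhood retract has such a decomposition, for every perversity and every commutative ring. It is characterized by two support conditions and carries intersection products. It satisfies Poincar\'e duality on all compact CS sets, and for a fundamental class it is the known one. We then find the exact increase of perversity needed to decompose the cap product through the linear dual of intersection chains, with no hypothesis on torsion. We also show that ordinary Poincar\'e duality forces all intersection homology groups of a normal pseudomanifold to agree in dimensions at most four, and in no higher dimension.
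\end{abstract}

\maketitle

Let $R$ be a commutative ring. For a compact oriented $n$-dimensional pseudomanifold $X$, M.~Goresky and R.~MacPherson \cite{GM1} showed that the cap product with $[X]$ passes through intersection homology. D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e \cite[Theorem~1]{CST} refined this into a commutative square,
\begin{equation}\label{equa:CST}
\vcenter{\xymatrix{
H^k(X;R)\ar[rr]^-{-\cap[X]}\ar[d]_{\cM^*_{\ov p}}&&H_{n-k}(X;R)\\
H^k_{\TW,\ov p}(X;R)\ar[rr]^-{-\cap[X]}_-{\cong}&&H^{\ov p}_{n-k}(X;R),\ar[u]_{\beta^{\ov p}}
}}
\end{equation}
where $H^*_{\TW,\ov p}$ is their blown-up, or Thom--Whitney, cohomology. The bottom isomorphism is also known for non-compact pseudomanifolds and general perversities \cite{CSTp}, \cite{ST1}. Duality in intersection homology has been studied on CS sets \cite{HS} and on homotopically stratified spaces \cite{F09} as well. In all these works it extends the duality of the top-dimensional manifold strata.

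Here we take any compact Euclidean neighborhood retract (ENR) $X$ and any class $\xi\in H_n(X;R)$. No relation between $n$ and $\dim X$ is assumed. This includes branched cycles, cycles with multiplicities, and fundamental classes of oriented finite Poincar\'e complexes.

A \emph{perversity} is a map $\ov p\colon\Z\to\Z$ with $\ov p(c)\leq\ov p(c+1)\leq\ov p(c)+1$. We put $\ov t(c)=c-2$ and $D\ov p=\ov t-\ov p$. We call $\ov p$ \emph{classical} if $\ov p(c)=c-2$ for $c\leq2$. Restriction to $c\geq2$ identifies the classical perversities with those of \cite{GM1}.

The cap product with $\xi$ is induced by a morphism $f\colon R_X\to\omega_X[-n]$ to the shifted dualizing complex. A \emph{$\ov p$-decomposition} of $f$ is a factorization
$$R_X\xrightarrow{\ \alpha^{\ov p}\ }I_{\ov p}\xrightarrow{\ \beta^{\ov p}\ }\omega_X[-n]$$
in which the cone of $\alpha^{\ov p}$ satisfies a support condition and the cone of $\beta^{\ov p}$ satisfies the opposite cosupport condition (Definition~\ref{def:dec}). These conditions involve only the dimensions of subsets of $X$. No stratification is used.

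\begin{theorem}\label{thm:main}
Let $X$ be a compact ENR, $R$ a commutative ring and $\xi\in H_n(X;R)$. For every perversity $\ov p$, the morphism $f$ has a $\ov p$-decomposition, unique up to equivalence. The modules $H^{\ov p}_{n-k}(X,\xi)=\HH^k(X;I_{\ov p})$ have the following properties.
\begin{enumerate}[(a)]
\item There is a commutative diagram
$$\xymatrix{
H^k(X;R)\ar[rr]^-{-\cap\xi}\ar[dr]_-{\alpha^{\ov p}}&&H_{n-k}(X;R)\\
&H^{\ov p}_{n-k}(X,\xi).\ar[ur]_-{\beta^{\ov p}}&
}$$
For $\ov p\leq\ov q$ there are transitive maps $\beta^{\ov p,\ov q}\colon H^{\ov p}_*(X,\xi)\to H^{\ov q}_*(X,\xi)$ compatible with these diagrams. If $\ov p$ is a sufficiently small (resp.\ large) constant, then $\alpha^{\ov p}$ (resp.\ $\beta^{\ov p}$) is an isomorphism.
\item If $\ov p,\ov q\leq\ov r$ and $\ov p+\ov q\leq\min(\ov r,\ov t)$, there is an intersection product
$$\pitchfork\colon H^{\ov p}_{n-k}(X,\xi)\otimes H^{\ov q}_{n-l}(X,\xi)\to H^{\ov r}_{n-k-l}(X,\xi),$$
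with $\alpha^{\ov p}(a)\pitchfork\alpha^{\ov q}(b)=\alpha^{\ov r}(a\cup b)$. These products are graded commutative in $k,l$, compatible with changes of perversity, and associative whenever both sides are defined.
\item Suppose that $X$ admits a structure of CS set, for instance that it is a compact polyhedron. For every injective $R$-module $E$ there is an isomorphism
$$\hom_R\big(H^{D\ov p}_k(X,\xi),E\big)\cong H^{\ov p}_{n-k}(X,\xi;E),$$
where the right-hand side is the same construction with coefficients in $E$. If $R$ is a field, the product followed by $\beta^{\ov r}$ and the augmentation is a perfect pairing of finite-dimensional spaces,
$$H^{\ov p}_{n-k}(X,\xi)\otimes H^{D\ov p}_k(X,\xi)\to R.$$
\end{enumerate}
\end{theorem}

Part (c) fails for general compact ENRs, see Example~\ref{exam:wild}. The next statement shows that the square \eqref{equa:CST} is the special case of a fundamental class. Its proof uses the results of \cite{CST}.

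\begin{theorem}\label{thm:compare}
Let $X$ be a compact oriented $n$-dimensional pseudomanifold. For classical perversities $\ov p$ there are isomorphisms
$$H^{\ov p}_{n-k}(X,[X])\cong H^k_{\TW,\ov p}(X;R).$$
They carry $\alpha^{\ov p}$ to $\cM^*_{\ov p}$, the map $\beta^{\ov p}$ to the composite of the bottom and right arrows of \eqref{equa:CST}, and $\pitchfork$ to the cup product.
\end{theorem}

This description gives two sharp results about the classical groups. The first concerns the cohomology $H^*_{\GM,D\ov p}(X;R)$ of $\hom_R(C_*^{D\ov p}(X;R),R)$ and the restriction map $\rho\colon H^*(X;R)\to H^*_{\GM,D\ov p}(X;R)$. Under a condition on the torsion of the links, this cohomology can replace $H^*_{\TW,\ov p}$ in \eqref{equa:CST}, see \cite{FM} and \cite[Chapter~8]{Fbook}. G.~Friedman asked whether the condition can be dropped. An example in \cite[Section~4]{CST} excludes a solution compatible with the lattice of perversities. We determine exactly which perversities can serve as a target, with or without such a compatibility.

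\begin{theorem}\label{thm:dual}
Let $n\geq0$ and let $\ov p\leq\ov q$ be classical perversities. The following are equivalent.
\begin{enumerate}[(i)]
\item We have $\ov q(c)>\ov p(c)$ whenever $c\leq n$ and $0<\ov p(c)<c-2$.
\item For every commutative ring $R$ and every compact oriented $n$-dimensional pseudomanifold $X$, there is a canonical map $\lambda$ with $\lambda\circ\rho=\cM^*_{\ov q}$, and hence a commutative diagram
$$\xymatrix{
H^k(X;R)\ar[rrr]^-{-\cap[X]}\ar[d]_{\rho}&&&H_{n-k}(X;R)\\
H^k_{\GM,D\ov p}(X;R)\ar[r]^-{\lambda}&H^k_{\TW,\ov q}(X;R)\ar[rr]^-{-\cap[X]}_-{\cong}&&H^{\ov q}_{n-k}(X;R).\ar[u]_{\beta^{\ov q}}
}$$
\item For every such $X$ and every $k$, some homomorphism $\varphi\colon H^k_{\GM,D\ov p}(X;\Z)\to H^{\ov q}_{n-k}(X;\Z)$ satisfies $\beta^{\ov q}\circ\varphi\circ\rho=-\cap[X]$.
\end{enumerate}
In particular, (ii) always holds for $\ov q=\min(\ov p+1,\ov t)$.
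\end{theorem}

For normal $X$, \cite[Theorem~2]{CST} says that $-\cap[X]$ is an isomorphism if and only if $\beta^{\ov0,\ov t}$ is one. The second result tells when this extends to the intermediate perversities.

\begin{theorem}\label{thm:all}
Let $X$ be a compact oriented pseudomanifold which is a manifold outside its strata of dimension at most one, for instance a normal one of dimension at most four. Then $-\cap[X]\colon H^*(X;R)\to H_{n-*}(X;R)$ is an isomorphism if and only if $\alpha^{\ov p}$ and $\beta^{\ov p}$ are isomorphisms for every $\ov p$.

For $R\neq0$ and every $n\geq5$, this equivalence fails for some normal compact oriented $n$-dimensional pseudomanifold and some classical perversity. For $n=5$ the example is a manifold outside a $2$-disc.
\end{theorem}

Several ingredients are known. That a t-structure factors every morphism is a general fact \cite{FL}, close to the description of intersection complexes as images in \cite{BBD}. Conditions on the dimension of supports go back to \cite{GM2}, and perverse t-structures on non-constructible sheaves appear in \cite{Ga}. Our point is to apply these tools to the morphism $f$. The extra degree in Theorem~\ref{thm:dual} is the torsion phenomenon of \cite{GS}, studied over principal ideal domains in \cite{F19} and \cite{ST2}. Theorem~\ref{thm:all} complements the work of H.~King \cite{K82} on the relation between homology manifolds and the agreement of intersection homology groups.

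The last section gives, for a polyhedron, a formula for $H^{\ov p}_*(X,\xi)$ in terms of ordinary chains and cochains.

\tableofcontents

Coefficients are in $R$ unless stated otherwise. Dimension means covering dimension, and $\rc L$ is the open cone on $L$, with $\rc\emptyset$ a point. A complex \emph{lies in degrees} $\leq j$ if its cohomology vanishes above $j$, and similarly for lower bounds. The classical intersection chain and cochain complexes keep their usual meaning and depend only on the values $\ov p(c)$, $c\geq2$.

\section{Background on sheaves and intersection cohomology}\label{sec:recall}

Let $Y$ be a locally compact, separable, metrizable space of finite dimension. We denote by $\cD(Y)$ the derived $\infty$-category of sheaves of $R$-modules on $Y$, by $\Map$ its mapping spaces, and put $\Hom=\pi_0\Map$. Tensor products of complexes of sheaves are derived. For $Z\subset Y$ locally closed, $R_Z$ is the constant sheaf on $Z$ extended by zero.

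For each $R$-module $M$, Verdier duality provides a bounded below complex $\omega_Y^M$ with
\begin{equation}\label{equa:verdier}
\Map(A,\omega_Y^M)\simeq\Map(\RG_c(Y;A),M).
\end{equation}
See \cite[Chapter~III]{KS}, and \cite{Sp} for unbounded complexes over any ring. We write $\omega_Y=\omega_Y^R$. We have $\omega^M_{\R^d}\simeq M_{\R^d}[d]$, and $i^!\omega_Y^M\simeq\omega_Z^M$ for the inclusion $i$ of a locally closed subset $Z$. For any sheaf $\mathcal F$, the complex $\RG_c(Z;\mathcal F)$ lies in degrees $\leq\dim Z$ \cite[II.16]{Br}.

On a compact ENR $X$, the sheaf $\bC^*$ of singular cochains is a soft resolution of $R_X$, and $C^*(X)\simeq\RG(X;R_X)$ \cite[III.1]{Br}. The stalk of $\cH^{-i}(\omega_X)$ at $x$ is $H_i(X,X\setminus x)$.

\begin{definition}
A \emph{CS set} is a metrizable space with a finite filtration by closed subsets $X_d$ such that $S_d=X_d\setminus X_{d-1}$ is a $d$-manifold or is empty. Each $x\in S_d$ must have a \emph{conical chart}, that is, an open neighborhood filtered homeomorphic to $\R^d\times\rc L$, with $x$ corresponding to the origin and the apex. The link $L$ is a compact filtered space, possibly empty.
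\end{definition}

Compact CS sets are locally contractible and finite-dimensional, hence are ENRs. Examples are finite simplicial complexes filtered by skeleta, and compact pseudomanifolds. As in \cite{CST}, pseudomanifolds have no strata of codimension one, and normal means that the links are connected.

Let $i_d\colon S_d\to X$ be the inclusion. A complex is \emph{constructible} if it is bounded below and its cohomology sheaves are locally constant on each $S_d$. We use two standard facts, see \cite[V.3]{Bo} and \cite[Chapter~4]{Sc}. They come from homotopy invariance in conical charts and need no finiteness condition on the ring or on the stalks.
\begin{enumerate}
\item[(C1)] The complex $\omega_X$ is constructible. The functors $j^*$, $j^!$, $j_!$ and $\mathrm Rj_*$ preserve constructibility, for $j$ an inclusion of locally closed unions of the $S_d$.
\item[(C2)] If $B$ is constructible and $O$ is a conical chart at $x\in S_d$, then
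$$(i_d^!B)_x[-d]\simeq\RG_{\{x\}}(X;B)\xrightarrow{\ \simeq\ }\RG_c(O;B).$$
\end{enumerate}

Now let $X$ be a compact $n$-dimensional pseudomanifold and $\ov p$ a classical perversity. We denote by $C_*^{\ov p}(X)$ the complex of filtered intersection chains and by $\tN^*_{\ov p}(X)$ the blown-up complex \cite[Section~1]{CST}. For classical $\ov p,\ov q,\ov r$ with $\ov p+\ov q\leq\ov r$ there are chain maps
$$\cup\colon\tN^*_{\ov p}\otimes\tN^*_{\ov q}\to\tN^*_{\ov r},\qquad
\cap\colon\tN^*_{\ov p}\otimes C_*^{\ov q}\to C_*^{\ov r},\qquad
\cM_{\ov p}\colon C^*\to\tN^*_{\ov p}.$$
The cup product and $\cM_{\ov p}$ commute with restriction to open subsets, and $\cM_{\ov p}(1)$ is the unit. For an intersection chain $y$ we have
\begin{equation}\label{equa:rules}
\cM_{\ov p}(b)\cap y=b\cap y,\qquad (u\cup v)\cap y=\pm\, v\cap(u\cap y),
\end{equation}
with the same sign as for ordinary cochains. See \cite[Section~3]{CST} and \cite[Sections~4 and~6]{CSTb}.

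\begin{proposition}[{\cite[Theorem~A]{CSTd}}]\label{prop:deligne}
The sheaf $\bN_{\ov p}$ of blown-up cochains satisfies $\tN^*_{\ov p}(X)\simeq\RG(X;\bN_{\ov p})$ and is equivalent to the Deligne sheaf. In particular it is constructible and restricts to $R$ on $S_n$. For $c\geq2$, the complex $i_{n-c}^*\bN_{\ov p}$ lies in degrees $\leq\ov p(c)$, and $i_{n-c}^!\bN_{\ov p}$ lies in degrees $\geq\ov p(c)+2$.
\end{proposition}

\begin{proof}
The reference assumes that $R$ is principal, so we recall why its argument applies to any $R$. The sheaves $\bN^k_{\ov p}$ are modules over $\bC^0$, hence soft. By the theorem of small cochains, their sections over an open set $O$ compute $H^*_{\TW,\ov p}(O)$. For $O=\R^{n-c}\times\rc L$, the product and cone formulas show that this cohomology vanishes above $\ov p(c)$, and restricts isomorphically to that of $O\setminus S_{n-c}$ up to degree $\ov p(c)$. These are Deligne's axioms. The three results used are \cite[Theorems~B, D and~E]{CSTb}, which hold over every commutative ring.
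\end{proof}

\section{Cap product and perverse truncation}\label{sec:cap}

Fix a compact ENR $X$ and a singular cycle $z$ representing $\xi\in H_n(X)$. Put $W=\omega_X[-n]$ and $W^M=\omega_X^M[-n]$. Let $\varepsilon$ be the augmentation. Evaluation on $z$, given by $b\mapsto\varepsilon(b\cap z)$, is a chain map $C^*(X)\to R[-n]$. Its adjoint under \eqref{equa:verdier} is the morphism
$$f\colon R_X\to W.$$
On the stalk at $x$ it sends $1$ to the image of $\xi$ in $H_n(X,X\setminus x)$. Homologous cycles give homotopic morphisms, so all that follows depends only on $\xi$ up to isomorphism.

Since $X$ is a retract of a finite polyhedron, $C_*(X)$ is a perfect complex. Evaluation therefore identifies $H_{n-k}(X)$ with $\Hom(C^*(X),R[k-n])=\HH^k(X;W)$. Let $\beta\colon A\to W$ be adjoint to a map $\int\colon\RG(X;A)\to R[-n]$. If $a\in\HH^k(X;A)$ is the image of $1$ under a chain map $\phi\colon\bC^*\to A[k]$, naturality of \eqref{equa:verdier} shows that
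\begin{equation}\label{equa:functional}
\beta(a)\ \text{ is the homology class corresponding to }\ b\mapsto\textstyle\int\phi(b).
\end{equation}
Take $A=\bC^*$, $\beta=f$ and $\phi(b)=a\cup b$ for a cocycle $a$. The functional is then $\pm$ the evaluation on $a\cap z$. We incorporate this sign, which depends only on the degrees, in the identification $\HH^k(X;W)\cong H_{n-k}(X)$. With this convention, \emph{$f$ induces $-\cap\xi$.}

\begin{definition}
Let $\cD^{\leq\ov p}$ be the smallest full subcategory of $\cD(X)$ which is closed under colimits and extensions and contains the complexes
$$R_Z[-\ov p(n-\dim Z)],\qquad Z\subset X\text{ locally closed and non-empty.}$$
Let $\cD^{>\ov p}$ consist of the $B$ such that $\Hom(A,B)=0$ for all $A\in\cD^{\leq\ov p}$. Equivalently, $\Hom(R_Z[-k],B)=0$ whenever $k\leq\ov p(n-\dim Z)$.
\end{definition}

By \cite[Proposition~1.4.4.11]{Lu} this is a t-structure. Thus every $C$ sits in a unique triangle $\tau_{\leq\ov p}C\to C\to\tau_{>\ov p}C$ with ends in $\cD^{\leq\ov p}$ and $\cD^{>\ov p}$. For a constant perversity these are the ordinary truncations.

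\begin{lemma}\label{lem:tensor}
\begin{enumerate}[(a)]
\item If $\ov p_1+\dots+\ov p_m\leq\ov r$, with $m\geq1$, then $\cD^{\leq\ov p_1}\otimes\dots\otimes\cD^{\leq\ov p_m}\subset\cD^{\leq\ov r}$.
\item For every module $M$, we have $W^M[1]\in\cD^{>\ov t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider generators. We have $R_{Z_1}\otimes\dots\otimes R_{Z_m}=R_Z$ with $Z=\bigcap Z_i$. If $Z\neq\emptyset$, then $\sum\ov p_i(n-\dim Z_i)\leq\sum\ov p_i(n-\dim Z)\leq\ov r(n-\dim Z)$.

(b) By \eqref{equa:verdier}, $\Hom(R_Z[-k],W^M[1])=\Hom(\RG_c(Z;R),M[k+1-n])$. If $k\leq n-\dim Z-2$, the module $M$ is placed in a degree $>\dim Z$, so this group vanishes.
\end{proof}

On a CS set, the truncations of a constructible complex can be computed stratum by stratum.

\begin{lemma}\label{lem:CS}
Let $X$ be a compact CS set.
\begin{enumerate}[(a)]
\item If $i_d^*A$ lies in degrees $\leq\ov p(n-d)$ for all $d$, then $A\in\cD^{\leq\ov p}$.
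\item If $B$ is constructible and $i_d^!B$ lies in degrees $>\ov p(n-d)$ for all $d$, then $B\in\cD^{>\ov p}$. More precisely, $\Hom(R_Z[-k],B)=0$ as soon as
$$k\leq\ov p(n-d)+d-\dim(Z\cap S_d)\quad\text{for all $d$ with }Z\cap S_d\neq\emptyset.$$
\item If $C$ is constructible, then $\tau_{\leq\ov p}C$ and $\tau_{>\ov p}C$ are constructible and satisfy the hypotheses of (a) and (b) respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complex $A$ is an iterated extension of the $i_{d!}i_d^*A$. Each $i_d^*A$ has a resolution, in degrees $\leq\ov p(n-d)$, by sums of sheaves $R_O$ with $O$ open and non-empty in $S_d$. This resolution is the colimit of its brutal truncations, and $\dim O=d$.

(b) The sheaf $R_Z$ is an iterated extension of the $R_{Z'}$, where $Z'=Z\cap S_d$. Fix a non-empty $Z'$, of dimension $e$. On an open subset $O\cong\R^d$ of $S_d$, a locally constant sheaf $\mathcal L$ has the form $\omega_O^M[-d]$. Hence
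$$\Hom(R_{Z'\cap O},\mathcal L|_O[j])=\Hom(\RG_c(Z'\cap O;R),M[j-d])=0\quad\text{for }j<d-e.$$
Applying this to the cohomology sheaves of $i_d^!B$, we see that $\RHom(R_{Z'},i_d^!B)$ lies in degrees $>\ov p(n-d)+d-e$. So do its derived global sections, which proves the precise statement. Finally $\ov p(n-\dim Z)\leq\ov p(n-e)\leq\ov p(n-d)+d-e$, so $B\in\cD^{>\ov p}$.

(c) By (C1) and the gluing theorem \cite[1.4.10]{BBD}, there is a triangle $A\to C\to B$ of constructible complexes with $A$ as in (a) and $B$ as in (b). By uniqueness it is the truncation triangle.
\end{proof}

\begin{definition}\label{def:dec}
A \emph{factorization} of $g\colon A\to B$ is a diagram $A\xrightarrow{\alpha}I\xrightarrow{\beta}B$ together with a homotopy $\beta\alpha\simeq g$. It is a \emph{$\ov p$-decomposition} if
$$\cone\alpha\in\cD^{\leq\ov p}\quad\text{and}\quad\cone\beta\in\cD^{>\ov p}.$$
\end{definition}

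The next proposition holds for any t-structure, compare \cite{FL}.

\begin{proposition}\label{prop:dec}
Every morphism $g\colon A\to B$ has a $\ov p$-decomposition. If $I$ is a $\ov p$-decomposition and $J$ is a $\ov q$-decomposition of $g$, with $\ov p\leq\ov q$, then the space of morphisms of factorizations $I\to J$ is contractible.
\end{proposition}

\begin{proof}
Let $C=\cone g$ and $I=B\times_C\tau_{\leq\ov p}C$. The fibre of $I\to\tau_{\leq\ov p}C$ is $A$, and the cone of $I\to B$ is $\tau_{>\ov p}C$. This is a $\ov p$-decomposition.

The space of morphisms of factorizations is a homotopy fibre of the first map in the fibre sequence
$$\Map(I,J)\to\Map(A,J)\times_{\Map(A,B)}\Map(I,B)\to\Map(\cone\alpha_I,\cone\beta_J).$$
The last term is contractible, because $\cD^{\leq\ov p}\subset\cD^{\leq\ov q}$. So the first map is an equivalence.
\end{proof}

We denote by $(I_{\ov p},\alpha^{\ov p},\beta^{\ov p})$ the $\ov p$-decomposition of $f$. From now on,
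$$C=\cone f,\qquad U_{\ov p}=\cone\alpha^{\ov p}=\tau_{\leq\ov p}C,\qquad V_{\ov p}=\cone\beta^{\ov p}=\tau_{>\ov p}C.$$
For a module $M$, let $f^M$ be the composite of $f\otimes M$ with the canonical map $W\otimes M\to W^M$. We define $H^{\ov p}_{n-k}(X,\xi;M)$ as $\HH^k$ of the $\ov p$-decomposition of $f^M$.

\begin{lemma}\label{lem:extend}
Let $A\to A'$ be a morphism whose cone belongs to $\cD^{\leq\min(\ov r,\ov t)}$. Then $\Map(A',I_{\ov r})\to\Map(A,I_{\ov r})$ is an equivalence.
\end{lemma}

\begin{proof}
The triangle $V_{\ov r}\to I_{\ov r}[1]\to W[1]$ and Lemma~\ref{lem:tensor} give $I_{\ov r}[1]\in\cD^{>\min(\ov r,\ov t)}$. If $U$ is the cone of $A\to A'$, the last term of the fibre sequence $\Map(A',I_{\ov r})\to\Map(A,I_{\ov r})\to\Map(U,I_{\ov r}[1])$ is therefore contractible.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:compare}}\label{sec:proofs}

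\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness follow from Proposition~\ref{prop:dec}.

(a) The diagram commutes because $f$ induces $-\cap\xi$. Proposition~\ref{prop:dec} also gives the morphisms $\beta^{\ov p,\ov q}\colon I_{\ov p}\to I_{\ov q}$ and their transitivity. Since $C$ is bounded, $U_{\ov p}=0$ for a small constant $\ov p$ and $V_{\ov p}=0$ for a large one.

(b) We work with complexes under $R_X$ and write $\vee$ for their coproduct, the homotopy pushout over $R_X$. The cone of the natural map
$$I_{\ov p}\vee I_{\ov q}\to I_{\ov p}\otimes I_{\ov q}$$
is $U_{\ov p}\otimes U_{\ov q}$. By Lemma~\ref{lem:tensor} it belongs to $\cD^{\leq\min(\ov r,\ov t)}$. By Lemma~\ref{lem:extend}, the pair $(\beta^{\ov p,\ov r},\beta^{\ov q,\ov r})$ extends, uniquely up to homotopy, to a morphism $I_{\ov p}\otimes I_{\ov q}\to I_{\ov r}$ under $R_X$. This defines $\pitchfork$. The formula for $\alpha^{\ov r}(a\cup b)$ holds because the morphism is under $R_X$. Uniqueness gives commutativity and compatibility with changes of perversity.

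For associativity, suppose that the two composites
$$I_{\ov p}\otimes I_{\ov q}\otimes I_{\ov s}\to I_{\ov r}\otimes I_{\ov s}\to I_{\ov u},\qquad
I_{\ov p}\otimes I_{\ov q}\otimes I_{\ov s}\to I_{\ov p}\otimes I_{\ov r'}\to I_{\ov u}$$
are defined. By transitivity they agree on $I_{\ov p}\vee I_{\ov q}\vee I_{\ov s}$. The cone of the map from this coproduct to the tensor product is an iterated extension of the tensor products of two or three of $U_{\ov p},U_{\ov q},U_{\ov s}$. We have $\ov p+\ov q\leq\min(\ov r,\ov t)\leq\min(\ov u,\ov t)$. Each of $\ov p+\ov s$, $\ov q+\ov s$ and $\ov p+\ov q+\ov s$ is at most $\ov r+\ov s\leq\min(\ov u,\ov t)$. By Lemmas~\ref{lem:tensor} and~\ref{lem:extend}, the composites are homotopic.

(c) Put $\ov q=D\ov p$ and $\DD A=\RHom(A,W^E)$. As $E$ is injective, for every open set $O$ we have
\begin{equation}\label{equa:D}
\HH^k(O;\DD A)=\hom_R(\HH_c^{n-k}(O;A),E).
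\end{equation}
Let $\theta\colon E_X\to\DD W$ be adjoint to $W\otimes E\to W^E$. Over a conical chart $O$ it is dual to the trace $\RG_c(O;\omega_X)\to R$, which is an equivalence by (C2). Hence $\theta$ is an equivalence. Since $\DD f\circ\theta=f^E$, we obtain a factorization of $f^E$,
\begin{equation}\label{equa:dualdec}
E_X\simeq\DD W\xrightarrow{\ \DD\beta^{\ov q}\ }\DD I_{\ov q}\xrightarrow{\ \DD\alpha^{\ov q}\ }W^E.
\end{equation}
Its two cones are $(\DD V_{\ov q})[1]$ and $(\DD U_{\ov q})[1]$. We check the conditions of Definition~\ref{def:dec}.

$\bullet$ Let $O$ be a conical chart at $x\in S_d$ and put $c=n-d$. By Lemma~\ref{lem:CS}(c) and (C2), $\RG_c(O;V_{\ov q})$ lies in degrees $\geq\ov q(c)+1+d$. By \eqref{equa:D}, the stalk of $(\DD V_{\ov q})[1]$ at $x$ lies in degrees $\leq c-2-\ov q(c)=\ov p(c)$. So $(\DD V_{\ov q})[1]\in\cD^{\leq\ov p}$ by Lemma~\ref{lem:CS}(a).

$\bullet$ For $A\in\cD^{\leq\ov p}$, Lemma~\ref{lem:tensor} gives $\Hom(A,(\DD U_{\ov q})[1])=\Hom(A\otimes U_{\ov q},W^E[1])=0$. So $(\DD U_{\ov q})[1]\in\cD^{>\ov p}$.

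Thus \eqref{equa:dualdec} is the $\ov p$-decomposition of $f^E$. Formula \eqref{equa:D} with $O=X$ gives the stated isomorphism.

Now let $R=E$ be a field, and choose $\ov r\geq\ov p,\ov q,\ov t$. Let $g\colon I_{\ov p}\to\DD I_{\ov q}$ be adjoint to $I_{\ov p}\otimes I_{\ov q}\to I_{\ov r}\to W$. This last composite restricts to $\beta^{\ov p}$ and $\beta^{\ov q}$ on the two factors. Therefore
$$g\circ\alpha^{\ov p}\simeq\DD\beta^{\ov q}\circ\theta,\qquad\DD\alpha^{\ov q}\circ g\simeq\beta^{\ov p}.$$
The octahedral axiom gives triangles
$$U_{\ov p}\to(\DD V_{\ov q})[1]\to\cone g,\qquad\cone g\to V_{\ov p}\to(\DD U_{\ov q})[1].$$
So $\cone g$ belongs to both $\cD^{\leq\ov p}$ and $\cD^{>\ov p}$, and is zero. By \eqref{equa:D}, one adjoint of the pairing is bijective. Exchanging $\ov p$ and $\ov q$ shows that the other is too. This forces both spaces to be finite-dimensional.
\end{proof}

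\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Choose a fundamental cycle $z\in C_n^{\ov0}(X)$. The formula $\int u=\varepsilon(u\cap z)$ defines a chain map $\tN^*_{\ov p}(X)\to R[-n]$. By \eqref{equa:rules}, its composite with $\cM_{\ov p}$ is the evaluation on $z$. By adjunction we get a factorization of $f$,
$$R_X\simeq\bC^*\xrightarrow{\ \cM_{\ov p}\ }\bN_{\ov p}\xrightarrow{\ \beta\ }W.$$

On $S_n$ both $f$ and $\cM_{\ov p}$ are equivalences, so both cones vanish there. Let $c\geq2$. By Proposition~\ref{prop:deligne}, $i_{n-c}^*\cone\cM_{\ov p}$ lies in degrees $\leq\ov p(c)$. The complex $i_{n-c}^!W$ lies in degree $c>\ov p(c)$, and $i_{n-c}^!\bN_{\ov p}[1]$ lies in degrees $>\ov p(c)$. Hence $i_{n-c}^!\cone\beta$ lies in degrees $>\ov p(c)$. By Lemma~\ref{lem:CS}, this factorization is the $\ov p$-decomposition of $f$. We obtain the isomorphism and the identification of $\alpha^{\ov p}$.

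Let $u\in\tN^k_{\ov p}(X)$ be a cocycle. We apply \eqref{equa:functional} with $\phi(b)=u\cup\cM_{\ov0}(b)$. By \eqref{equa:rules},
$$\textstyle\int\phi(b)=\pm\,\varepsilon\big(\cM_{\ov0}(b)\cap(u\cap z)\big)=\pm\,\varepsilon\big(b\cap(u\cap z)\big).$$
The sign is the one incorporated in Section~\ref{sec:cap}. Thus $\beta[u]$ is the ordinary homology class of $u\cap z$.

Finally, the inclusions $\bN_{\ov p}\to\bN_{\ov r}$ are morphisms of factorizations, so they are the $\beta^{\ov p,\ov r}$. The cup product $\bN_{\ov p}\otimes\bN_{\ov q}\to\bN_{\ov r}$ is unital, so it extends these inclusions. This property characterizes $\pitchfork$.
\end{proof}

\section{Proofs of Theorems \ref{thm:dual} and \ref{thm:all}}\label{sec:sharp}

We use the cone formula and the K\"unneth formula with a manifold factor \cite{K85}. We also use the computation for isolated singularities \cite{GM1}, and finite generation of the intersection homology of compact pseudomanifolds \cite[V.3]{Bo}.

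\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(i)$\Rightarrow$(ii). Let $\bG$ be the sheafification of $O\mapsto\hom_\Z(C_*^{D\ov p}(O;\Z),R)$. Restriction of cochains gives $R_X\simeq\bC^*\to\bG$, which is an equivalence on $S_n$. We claim that $i_{n-c}^*\bG$ lies in degrees $\leq\ov q(c)$ for $c\geq2$.

Let $O=\R^{n-c}\times\rc L$ be a conical chart. The group $H_i^{D\ov p}(O;\Z)$ is $H_i^{D\ov p}(L;\Z)$ for $i\leq\ov p(c)$ and vanishes otherwise. Integral intersection chains form free abelian groups. By universal coefficients, the stalks of $\bG$ on $S_{n-c}$ lie in degrees $\leq\ov p(c)+1$. They lie in degrees $\leq\ov p(c)$ if $H^{D\ov p}_{\ov p(c)}(L;\Z)$ is free. By (i), only two cases remain. Let $j\colon L^\circ\to L$ be the inclusion of the regular part.

$\bullet$ If $\ov p(c)=0$, this group is $H_0(L^\circ;\Z)$, which is free.

$\bullet$ If $\ov p(c)=c-2$, then $D\ov p$ vanishes in codimensions $2,\dots,c$, and the group is $H^{\ov0}_{c-2}(L;\Z)$. The link is oriented, of dimension $c-1$, and its Deligne sheaf for $\ov0$ is $j_*\Z$. By \eqref{equa:CST} and Proposition~\ref{prop:deligne}, the group is $H^1(L;j_*\Z)$. By the Leray spectral sequence it embeds in $H^1(L^\circ;\Z)$, so it is torsion-free. Being finitely generated, it is free.

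This proves the claim. By Lemma~\ref{lem:CS}(a), the cone of $\bC^*\to\bG$ belongs to $\cD^{\leq\ov q}$. Since $\ov q\leq\ov t$, Lemma~\ref{lem:extend} extends $\cM_{\ov q}\colon\bC^*\to\bN_{\ov q}\simeq I_{\ov q}$ uniquely to $\bG$. We define $\lambda$ as the composite
$$H^k_{\GM,D\ov p}(X;R)\to H^k\hom_\Z(C_*^{D\ov p}(X;\Z),R)\to\HH^k(X;\bG)\to H^k_{\TW,\ov q}(X;R).$$
The first arrow is induced by $C_*^{D\ov p}(X;\Z)\to C_*^{D\ov p}(X;R)$. Then $\lambda\circ\rho=\cM^*_{\ov q}$, and the diagram commutes by \eqref{equa:CST}.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We use integer coefficients. Suppose that $c\leq n$ and $0<\ov p(c)=\ov q(c)<c-2$. Put $k=\ov p(c)+1$ and $l=c-k$, so that $k,l\geq2$. Let $M$ be the oriented plumbing of $S^k\times D^l$ and $D^k\times S^l$ at two points of the same sign. It has the homotopy type of $S^k\vee S^l\vee S^1$. Its two core spheres have intersection number $2$ and trivial normal bundles.

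Let $Y$ be obtained by coning off $\partial M$. For $i\in\{k,l\}$, the group $H_i(Y)=H_i(M,\partial M)$ is the dual of $H_{c-i}(M)$. It is free and non-zero, and the image of $H_i(M)\to H_i(Y)$ is $2H_i(Y)$. Since $l=c-1-\ov q(c)$ and $k=c-1-D\ov p(c)$, the formula for an isolated singularity gives
$$H_l^{\ov q}(Y)=2H_l(Y),\qquad H_k^{D\ov p}(Y)=2H_k(Y),\qquad H_{k-1}^{D\ov p}(Y)=H_{k-1}(M).$$
The last group is free, so $H^k_{\GM,D\ov p}(Y)=\hom(2H_k(Y),\Z)$. Hence $\rho(a)$ is divisible by $2$ for each $a\in H^k(Y)$. By Lefschetz duality, the image of $-\cap[Y]\colon H^k(Y)\to H_l(Y)$ is $2H_l(Y)$. Choose $a$ with $a\cap[Y]\notin4H_l(Y)$.

Let $T$ be the torus of dimension $n-c$ and put $X=Y\times T$. Let $\kappa\colon H_{n-k}(X)\to H_l(Y)$ take the K\"unneth component along $[T]$. By the K\"unneth formula, the image of $\kappa\circ\beta^{\ov q}$ is $2H_l(Y)$. The class $\rho(a\times1)$ is the pull-back of $\rho(a)$, so it is divisible by $2$. For any homomorphism $\varphi$, we therefore have
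$$\kappa\,\beta^{\ov q}\,\varphi\,\rho(a\times1)\in4H_l(Y).$$
But $\kappa((a\times1)\cap[X])=\pm\,a\cap[Y]\notin4H_l(Y)$. So (iii) fails.
\end{proof}

The negative part of Theorem~\ref{thm:all} rests on the next construction.

\begin{proposition}\label{prop:five}
There is a normal compact oriented $5$-dimensional pseudomanifold $X$, which is a manifold outside a $2$-disc $D$, and a homotopy equivalence $\pi\colon S^5\to X$ of degree one, such that $H_2^{\ov p}(X)\cong R$ for $\ov p=\min(\ov t,1)$.
\end{proposition}

\begin{proof}
Inside $S^3\subset S^5\subset\C^2\times\C$, consider
$$P=\{(v,w)\in S^3\mid |v|\geq1/2\ \text{ or }\ w\in\R_{\geq0}\}.$$
This is a solid torus with a disc attached along a longitude, so it is contractible. The map $g(v,w,w')=\max(2|v|-1,0)\,v$ sends $P$ onto the unit disc $D\subset\C$. The fibres of $g|_P$ are points over $\partial D$ and circles over $\mathring D\setminus0$. The fibre over $0$ is the torus $|v|=1/2$ together with the attached disc. Over $\mathring D$, the map $w/|w|$ gives a basis of $H^1$ of every fibre.

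Let $X=S^5\cup_{g|_P}D$, with quotient map $\pi$. Since $g|_P$ is a homotopy equivalence, so is $\pi$. The space $X$ is the image of the semialgebraic map $x\mapsto(\operatorname{dist}(x,P)\,x,\,g(x))$. It therefore has a triangulation in which $D$ is a subcomplex \cite[9.2.1]{BCR}. The complement $X\setminus D\cong S^5\setminus P$ is a dense oriented manifold. So $X$, filtered by its skeleta of dimension at most $3$, is an oriented pseudomanifold, and $\pi_*[S^5]=[X]$.

The fibres of $\pi$ are connected, so the preimage of a conical chart is a connected open subset of $S^5$. It remains connected after removing $\pi^{-1}(X_3)$, which has dimension $3$. Thus $X$ is normal.

The morphism $f$ is the composite $R_X\to\mathrm R\pi_*R\simeq\mathrm R\pi_*\omega_{S^5}[-5]\to W$. By proper base change, $\pi_*R=R_X$, $\mathrm R^1\pi_*R=R_{\mathring D}$, and $\mathrm R^2\pi_*R$ is supported at $0$. The cone $K$ of $\mathrm R\pi_*R\to W$ is supported on $D$. Taking sections with support in $D$ identifies it with the cone of
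$$\mathrm Rg_*\omega_P[-5]\to\omega_D[-5].$$
The sheaf $\cH^{-3}(\omega_P)$ is the constant sheaf on the interior of $P$ in $S^3$, extended by zero. This interior is $P\cap g^{-1}(D\setminus0)$. Hence $K$ lies in degrees $\geq1$, and $\cH^1K=g_*\cH^{-3}(\omega_P)=R_{D\setminus0}$.

It follows that $C$ lies in degrees $\geq1$ and that $\cH^1C=\cH^1W$. The connecting map $R_{D\setminus0}\to\mathrm R^2\pi_*R$ vanishes on every stalk. We obtain an exact sequence
$$0\to R_{\mathring D}\to\cH^1C\to R_{D\setminus0}\to0.$$
As $H^*(X;R_{D\setminus0})=H^*(D,0)=0$, we get $H^2(X;\cH^1C)\cong H^2(D,\partial D)=R$.

The complex $C$ is supported on $D$, and $\ov p(5-\dim Z)=1$ for every non-empty $Z\subset D$. So $\tau_{\leq1}C\in\cD^{\leq\ov p}$. Since $\ov p\leq1$, we also have $\tau_{>1}C\in\cD^{>\ov p}$. Therefore
\begin{equation}\label{equa:five}
U_{\ov p}=\cH^1(C)[-1]\quad\text{and}\quad\HH^3(X;U_{\ov p})\cong R.
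\end{equation}
Since $H^3(X)=H^4(X)=0$, this gives $\HH^3(X;I_{\ov p})\cong R$. We conclude by Theorem~\ref{thm:compare} and \eqref{equa:CST}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
In a normal pseudomanifold, the links in codimension two are circles. So if $n\leq4$, the space $X\setminus X_1$ is a manifold.

Assume that $X\setminus X_1$ is a manifold. There $f$ is a map of local systems which is bijective on a dense subset. Hence $C$ is supported on $X_1$. Suppose that $-\cap[X]$ is an isomorphism, that is, $\HH^*(X;C)=0$. The hypercohomology spectral sequence has only two adjacent columns, so
$$H^*(X;\cH^iC)=0\quad\text{for every }i.$$

Put $j=\ov p(n-1)$, so that $j\leq\ov p(n)\leq j+1$. By Lemma~\ref{lem:CS}(a), $\tau_{\leq j}C\in\cD^{\leq\ov p}$. The complexes $i_d^!\tau_{>j}C$ lie in degrees $>j$, and vanish for $d\geq2$. For $d=0$, the cohomology in degree $j+1$ consists of the sections of $\cH^{j+1}C$ supported on $X_0$. It vanishes because $H^0(X;\cH^{j+1}C)=0$. By Lemma~\ref{lem:CS}(b), $\tau_{>j}C\in\cD^{>\ov p}$.

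Thus $U_{\ov p}=\tau_{\leq j}C$ and $V_{\ov p}=\tau_{>j}C$. Both have zero hypercohomology, so $\alpha^{\ov p}$ and $\beta^{\ov p}$ are isomorphisms. The converse is immediate.

The space of Proposition~\ref{prop:five} satisfies Poincar\'e duality, but $\beta^{\ov p}\colon H_2^{\ov p}(X)\to H_2(X)=0$ is not injective. For $n>5$, take its product with $S^{n-5}$ and apply the K\"unneth formula.
\end{proof}

\section{Remarks and comments}\label{sec:remarks}

\paragraph{\bf A formula for polyhedra}
Goresky and MacPherson express intersection homology as an image between the homology groups of two ``basic sets'' \cite{GM1}. Such sets make sense in any polyhedron \cite{RS}. We obtain a similar formula for $H^{\ov p}_*(X,\xi)$ by gluing the chains of a basic set to the cochains of $X$ along the cap product.

Let $X$ be a finite simplicial complex, filtered by skeleta. The sets
$$J_{-1}=\emptyset,\qquad J_d=\{\ov p(n-d),\dots,\ov p(n-d)+d\}$$
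increase by one element at each step. Label the barycentre of each $d$-simplex by the element of $J_d\setminus J_{d-1}$. In the barycentric subdivision, let $Z_j$ be the full subcomplex on the vertices with label $\geq j$. Let $T_j$ be the homotopy pushout of
$$C^*(X)\longleftarrow C^*(X,X\setminus Z_j)\xrightarrow{\ -\cap\xi\ }C_{n-*}(Z_j).$$
Here the cap product with supports is the map $\RG_{Z_j}(X;R_X)\to\RG_{Z_j}(X;W)$ induced by $f$. The inclusion $Z_j\subset Z_{j-1}$ gives a map $T_j\to T_{j-1}$.

\begin{proposition}
For every $k$, the module $H^{\ov p}_{n-k}(X,\xi)$ is isomorphic to the image of $H^k(T_k)\to H^k(T_{k-1})$.
\end{proposition}

\begin{proof}
Let $Y_j$ be the full subcomplex on the vertices with label $<j$. A simplex of the subdivision of a $d$-simplex has distinct labels in $J_d$. So, when these sets are non-empty,
$$\dim(Z_j\cap S_d)\leq\ov p(n-d)+d-j,\qquad\dim(Y_j\cap S_d)\leq j-1-\ov p(n-d).$$
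By Lemma~\ref{lem:CS}(b,c), the first inequality shows that $\RG_{Z_j}(X;V_{\ov p})$ lies in degrees $>j$. By Lemma~\ref{lem:CS}(c), the second shows that each $\RG_c(Y_j\cap S_d;U_{\ov p})$ lies in degrees $<j$. Hence so does $\RG(Y_j;U_{\ov p})$.

The open stars of the vertices of $Y_j$ cover $X\setminus Z_j$. Their non-empty intersections are the open stars of the simplices of $Y_j$. The derived sections of $U_{\ov p}$ on such a star, and on its trace on $Y_j$, both equal the stalk at the centre of the simplex \cite[8.1.4]{KS}. Hence $\RG(X\setminus Z_j;U_{\ov p})\simeq\RG(Y_j;U_{\ov p})$.

Define $T'_j$ like $T_j$, with $I_{\ov p}$ in place of $W$. There are maps $\RG(X;I_{\ov p})\leftarrow T'_j\to T_j$, natural in $j$. Their cones are $\RG(X\setminus Z_j;U_{\ov p})$ and $\RG_{Z_j}(X;V_{\ov p})$. On $H^k$, the left map is therefore surjective for $j=k$ and bijective for $j=k-1$. The right map is bijective for $j=k$ and injective for $j=k-1$. The formula follows.
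\end{proof}

\medskip
\paragraph{\bf Zeeman's filtration}
For a constant perversity $j\geq0$, we have $\tau_{>j}C\simeq\tau_{>j}W$, so $I_j\simeq\tau_{\leq j}W$. The images of the maps $\beta^j$ are thus terms of Zeeman's filtration of $H_*(X)$. The relation between this filtration and intersection homology is the subject of \cite{HS}.

\medskip
\paragraph{\bf Duality beyond CS sets}
Parts (a) and (b) of Theorem~\ref{thm:main} hold on all compact ENRs. The next example shows that part (c) does not.

\begin{example}\label{exam:wild}
Let $R$ be a field, and keep the notation of Proposition~\ref{prop:five}. Choose a closed round ball $B\subset S^5$ with $P$ in its interior. The map $B\to\pi(B)$ is a homotopy equivalence relative to $\partial B$. Take disjoint closed round balls $B_1,B_2,\dots$ in $S^5$ converging to a point $\infty$ outside all of them. Perform a copy of this collapse in each $B_i$, and call the quotient $X'$. Let $\xi\in H_5(X')$ be the image of $[S^5]$.

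The space $X'$ is compact, metrizable and of dimension $5$. Since the pieces shrink, their relative homotopy inverses and homotopies fit together continuously. It follows that $X'\simeq S^5$ and that $X'$ is locally contractible at $\infty$. Elsewhere it is locally a polyhedron, so it is an ENR.

The cone $C$ is supported on the union of $\infty$ and the discs $D_i$, and each $D_i$ is open and closed in this union. For every $m$, the complex $C$ thus has a direct summand made of $m$ copies of the cone in Proposition~\ref{prop:five}. The determination of the truncation in \eqref{equa:five} applies to each copy, and truncation is additive. Hence $H_2^{\ov p}(X',\xi)\cong\HH^3(X';U_{\ov p})$ contains $R^m$ for every $m$. It is infinite-dimensional, so its pairing with $H_3^{D\ov p}(X',\xi)$ is not perfect.
\end{example}

\end{document}
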